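# Coarse Cardinality Quantifiers on Higher-Order Recursion Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badyl and Parys proved that weak MSO with an unbounding quantifier for tuples is decidable on trees generated by higher-order recursion schemes. We prove decidability for a strictly stronger logic. It extends full MSO by every cardinality quantifier that is invariant under coordinatewise rescaling, provided that these quantifiers have only finite sets as parameters. The main tool is a Parikh theorem for arbitrary higher-order grammars: their Parikh images are effectively semilinear up to such rescaling. We also show that model checking against alternating B-automata is undecidable for schemes of order 3, which answers a question of Barozzini, Clemente, Colcombet and Parys. Consequently, allowing even one infinite branch as a parameter makes our logic undecidable.

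## 1. Introduction

### Previous results

Ong [17] proved that trees generated by recursion schemes have decidable MSO theories. The simultaneous unboundedness problem was solved for safe schemes in [14] and for all schemes in [9]. Parys [20] proved a reflection theorem for it.

To my knowledge, the strongest boundedness logics known to be decidable on all schemes are the following two. Both are based on Bojańczyk's unbounding quantifier $\mathsf U$ [4].

* **MSO+U$^{\rm fin}$** (Parys [19]) is full MSO with $\mathsf U$, where $\mathsf U$ is applied only to formulas whose free variables range over finite sets. Without a restriction the logic is undecidable [6].
* **WMSO+U$_{\rm tup}$** (Badyl and Parys [1]) is weak MSO with a quantifier $\mathsf U(X_1,\dots,X_k)$, which says that the sets can be simultaneously arbitrarily large.

For *safe* schemes, Barozzini, Clemente, Colcombet and Parys [2] decided alternating B-automata, weak cost MSO, and the diagonal problem for trees. They left open whether safety can be dropped.

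### New results

Let $\beta:\mathbb N\to\mathbb N$ be nondecreasing. Vectors $v,v'\in\mathbb N^k$ are *$\beta$-close* if $v_i\le\beta(v'_i)$ and $v'_i\le\beta(v_i)$ for all $i$. Sets $S,S'\subseteq\mathbb N^k$ are *coarsely equivalent*, written $S\approx S'$, if for some $\beta$ every vector of either set is $\beta$-close to a vector of the other. This is an analogue of the equivalence of cost functions [10].

A *coarse quantifier* is any family $\mathsf Q$ of subsets of $\mathbb N^k$ that is closed under $\approx$. The formula $\mathsf Q(X_1,\dots,X_k).\varphi$ holds if the set

$$S=\{(|X_1|,\dots,|X_k|) : X_1,\dots,X_k\text{ are finite and satisfy }\varphi\}$$

belongs to $\mathsf Q$. Here are three examples.

* $\forall n\,\exists v\in S\ \forall i:\ v_i\ge n$. This is the quantifier of [1].
* $\exists m\,\forall n\,\exists v\in S:\ v_1\le m,\ v_2\ge n$. We call this $\mathsf{BU}$. Taking $X_2$ to be the set of ancestors of $X_1$, it expresses the recurrence quantifier of [7]: "infinitely many sets of the same size satisfy $\varphi$".
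* $\forall l\,\exists m\,\forall n\,\exists v\in S:\ l\le v_1\le m,\ v_2\ge n$. This similarly expresses "infinitely many sizes occur infinitely often".

Every coarse quantifier has a finite description (Lemma 5).

The logic **MSO+Coarse** has variables for arbitrary sets and variables for finite sets; first-order variables count as the latter. It has all constructs of MSO and all coarse quantifiers. A coarse quantifier may be applied only to a formula whose free variables are finite-set variables. Nesting is otherwise unrestricted.

**Theorem 1.** Given a recursion scheme and a sentence of MSO+Coarse, one can decide whether the generated tree satisfies the sentence.

Let $\mathcal L_{\mathsf U}$ be the fragment whose only coarse quantifiers are the $\mathsf U(X_1,\dots,X_k)$. It already contains both WMSO+U$_{\rm tup}$ and MSO+U$^{\rm fin}$.

**Theorem 2.** Some sentence of MSO+Coarse is not equivalent to any sentence of $\mathcal L_{\mathsf U}$, even on trees generated by schemes of order at most 2.

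Theorem 1 rests on the following result, which strengthens the decidability of simultaneous unboundedness.

**Theorem 3.** Given a nondeterministic higher-order grammar of finite words or trees, safe or not, one can compute a semilinear set that is coarsely equivalent to its Parikh image.

Theorem 1 cannot be extended to all cardinality quantifiers, because weak MSO with equicardinality is undecidable [15]. Our last theorem rules out two other extensions: cost logics and path quantifiers.

**Theorem 4.** The following problems are undecidable.

1. Given a scheme of order 3, is its tree accepted, with some bound, by a certain fixed alternating B-automaton with one counter and no resets? The same holds for a fixed sentence of weak cost MSO.
2. Given a nondeterministic scheme of order 3, does it generate, for every $N$, a finite tree with at least $N$ letters $\mathsf s$ on every branch? This is the diagonal problem for trees of [2].
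3. Given a scheme of order 5, does its tree have an infinite branch on which the blocks of consecutive letters $\mathsf s$ have bounded length?

The property in item 3 has the form "there is a branch $\pi$ such that $\neg\mathsf UX.\psi(\pi,X)$". So model checking is undecidable for weak MSO+U with path quantifiers, although satisfiability of that logic is decidable [5].

### Sources of the methods

The type system in Section 4 is a variant of the productivity types of Parys [18] and of Barozzini, Parys and Wróblewski [3]. The latter prove completeness of their system for safe schemes only. We retain more copies of each argument and introduce a potential function that works without safety.

The annotation in Section 5 is a standard technique [13, 21]. The use of logical types in Section 6 follows [1, 19], and the pumping in Section 7 adapts [1]. Section 8 simulates fresh names, a known source of undecidability for higher-order stacks [16].

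## 2. Preliminaries

Sorts are built from $o$ using $\to$. Their order is given by $\operatorname{ord}(o)=0$ and $\operatorname{ord}(\alpha\to\alpha')=\max(\operatorname{ord}(\alpha)+1,\operatorname{ord}(\alpha'))$. Terms are well-sorted applicative terms. A term is *ground* if its sort is $o$, and *closed* if it has no variables. The order of a term is the order of its sort.

A *scheme* has finitely many ranked terminals and sorted nonterminals, a ground start symbol, and one rule $F\,x_1\dots x_m\to t$, with $t$ ground, for each nonterminal $F$. Its order is the largest order of a nonterminal.

To generate the tree of a closed ground term, rewrite at the head until a term $a\,s_1\dots s_r$ with $a$ terminal appears. Create a node labelled $a$ and continue with $s_1,\dots,s_r$. Divergence produces a leaf $\bot$. The missing children allowed in [1] can be represented by leaves that formulas ignore.

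We write $T|_p$ for the subtree at node $p$. An *enrichment* of $T$ is the same tree with finitely much extra information in its labels.

We use the following known facts.

* **(F1)** MSO model checking of schemes is decidable [17].
* **(F2)** Given a scheme generating $T$ and an MSO sentence, one can construct a scheme generating the enrichment that records at each node $p$ whether $T|_p$ satisfies the sentence [8].
* **(F3)** Given a scheme, one can construct a scheme for the same tree in which head rewriting terminates at every node, with $\bot$ an ordinary terminal [12, 21]; see also [19, Section 2].
* **(F4)** Parikh images of context-free languages are effectively semilinear, and Presburger arithmetic is decidable.
* **(F5)** For an MSO formula $\psi(\bar Y)$ one can compute a finite set $\Theta$ of *logical types* with the following properties (the composition method [22, 19]). Every tree with a valuation of $\bar Y$ has exactly one logical type. Each logical type is effectively MSO-definable. The formula $\psi$ holds exactly for the logical types in a computable set $\Theta_\psi$. The logical type of a tree is $\delta_{a,b}(\theta_1,\dots,\theta_r)$, where $a$ is the root label, $b$ lists the membership bits of the root, the $\theta_j$ are the logical types of the immediate subtrees, and $\delta$ is computable.

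Finiteness of a set is MSO-definable on ranked trees, so ordinary quantification over finite sets stays within MSO.

## 3. Coarse equivalence

The relation $\approx$ is an equivalence. It is compatible with union, with projection, and with the sum $S+S'=\{v+v' : v\in S,\ v'\in S'\}$. For sums, replace a common witness $\beta$ by $2\beta$.

Let $J$ be finite, $S\subseteq\mathbb N^J$ and $\emptyset\ne I\subseteq J$. Define

$$\partial_I S=\{u\in\mathbb N^{J\setminus I} : \forall n\ \exists v\in S\ \ (v|_{J\setminus I}=u \text{ and } v_i\ge n\text{ for all }i\in I)\}.$$

By recursion on $|J|$, the *signature* $\operatorname{sig}(S)$ consists of one bit saying whether $S$ is empty, together with all the signatures $\operatorname{sig}(\partial_I S)$. For each $J$ there are finitely many signatures.

**Lemma 5.** $S\approx S'$ if and only if $\operatorname{sig}(S)=\operatorname{sig}(S')$. The signature of a semilinear set is computable.

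*Proof.* Computability follows from (F4), since $\partial_I S$ is Presburger-definable from $S$. We prove the equivalence by induction on $|J|$. The case $J=\emptyset$ is trivial.

Suppose that $\beta$ witnesses $S\approx S'$. Then both sets are empty or both are nonempty. Let $u\in\partial_I S$. Take witnesses in $S$ for $n=1,2,\dots$, and take $\beta$-close vectors in $S'$. These tend to infinity on $I$ and are bounded outside $I$. A subsequence is therefore constant outside $I$, which gives $u'\in\partial_I S'$ that is $\beta$-close to $u$. By symmetry $\partial_I S\approx\partial_I S'$, and the induction hypothesis applies.

Conversely, suppose that the signatures agree. By induction, a single function $\gamma$ witnesses $\partial_I S\approx\partial_I S'$ for all $I$. We may assume $\gamma(m)\ge m$, and we put $\gamma(\infty)=\infty$.

Give $(\mathbb N\cup\{\infty\})^J$ the compact metric $d(u,v)=\max_i|2^{-u_i}-2^{-v_i}|$. On this space $\gamma$-closeness is a closed relation, and $\gamma$-close points are infinite in the same coordinates. Let $B$ and $B'$ consist of the points in the closures of $S$ and $S'$ that have an infinite coordinate. They are compact. The points of $B$ that are infinite exactly on $I$ correspond to $\partial_I S$. So every point of $B$ is $\gamma$-close to a point of $B'$, and conversely.

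If $B=B'=\emptyset$, then $S$ and $S'$ are finite, and the emptiness bit gives $S\approx S'$.

Otherwise, for $v\in S$ choose a nearest point $u\in B$, a $\gamma$-close point $u'\in B'$, and $f(v)\in S'$ with $d(f(v),u')\le d(v,u)$. Along any sequence of distinct vectors $v\in S$ we have $d(v,B)\to0$. Hence every accumulation point of the corresponding pairs $(v,f(v))$ is a $\gamma$-close pair. So no sequence keeps one of $v_i$, $f(v)_i$ bounded while the other tends to infinity. Thus some $\beta$ makes $v$ and $f(v)$ $\beta$-close for all $v\in S$. The same argument applies with $S$ and $S'$ exchanged. ∎

In an input formula, a coarse quantifier is specified by a finite list of signatures.

## 4. The coarse Parikh theorem

A *weighted system* has finitely many sorted symbols, finitely many states, and finitely many rules

$$(q,\ h\,x_1\dots x_m)\ \to\ c+(q_1,t_1)+\dots+(q_r,t_r).\tag{1}$$

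Here $h$ is a symbol, $c\in\mathbb N^k$ and $r\ge0$. The term $h\bar x$ is ground, and the $t_j$ are ground terms over the symbols and $\bar x$.

For closed ground $t$, let $\operatorname{Val}_q(t)\subseteq\mathbb N^k$ be the least sets such that, for every rule and all closed $\bar s$,

$$\operatorname{Val}_q(h\bar s)\supseteq c+\sum_j\operatorname{Val}_{q_j}(t_j[\bar s/\bar x]).$$

**Theorem 6.** Given a weighted system, a state $q$ and a closed ground term $t$, one can compute a semilinear set coarsely equivalent to $\operatorname{Val}_q(t)$.

Theorem 3 is the case of one state. Grammar rules have weight $0$, and the rule for a terminal counts that terminal and continues with all its arguments. Words are treated as unary trees.

In the proof we assume that **$c_k=1$ in every rule**. This is arranged by adding a *clock* coordinate and projecting it away at the end. Let $n$ be the largest order of a symbol, so that every term has order at most $n$. Put

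$$K=k(n+1).$$

### 4.1 Types and derivations

A *type* of sort $o$ is a state. A type of sort $\alpha\to\alpha'$ has the form $M\to\tau$. Here $\tau$ is a type of sort $\alpha'$, and $M$ is a multiset of pairs $(\sigma,A)$, where $\sigma$ is a type of sort $\alpha$ and $A\subseteq\{1,\dots,k\}$. Each pair may occur at most $K$ times in $M$. Every sort thus has finitely many types.

A judgment has the form $\Gamma\vdash t:\tau$, where $\Gamma$ is a finite multiset of triples $(x,\sigma,A)$, with no bound on multiplicities. Derivations are finite. A derivation $D$ has a *weight* $w(D)\in\mathbb N^k$. Its *flag* is the union of the support of $w(D)$ and all sets $A$ occurring in $\Gamma$. There are three inference rules.

**(Var)** Derive $\{(x,\sigma,A)\}\vdash x:\sigma$, with weight $0$.

**(App)** Let $D_0$ derive $\Gamma_0\vdash t:[(\sigma_1,A_1),\dots,(\sigma_d,A_d)]\to\tau$. For $1\le j\le d$, let $D_j$ derive $\Gamma_j\vdash u:\sigma_j$ and have flag $A_j$. Derive $\sum_{j=0}^d\Gamma_j\vdash t\,u:\tau$, with weight $\sum_{j=0}^d w(D_j)$.

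**(Sym)** Take a rule (1) and derivations $E_j$ of $\Gamma_j\vdash t_j:q_j$. For a triple $\xi=(x_l,\sigma,A)$, let $\mu(\xi)$ be its multiplicity in $\sum_j\Gamma_j$. Call $\xi$ *overloaded* if $\mu(\xi)>K$. Let $M_l$ contain $(\sigma,A)$ exactly $\min(\mu(\xi),K)$ times. Derive $\emptyset\vdash h:M_1\to\dots\to M_m\to q$, with weight

$$c+\sum_j w(E_j)+\sum_{(x,\sigma,A)\text{ overloaded}}\mathbf 1_A,$$

where $\mathbf 1_A$ is the characteristic vector of $A$.

The *top layer* of a derivation is obtained by treating conclusions of (Sym) as leaves. The number of premises of (App) is bounded, so every term has finitely many top layers, and they can be listed. In particular, some constant $C\ge2$ bounds all the numbers $\mu(\xi)$.

For closed $s$, let $W(s,\tau,A)$ be the set of weights with support exactly $A$ of derivations of $\emptyset\vdash s:\tau$. Then

$$W(s\,u,\tau,A)=\bigcup\Big(W(s,M\to\tau,A_0)+\sum_{j=1}^d W(u,\sigma_j,A_j)\Big).\tag{2}$$

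The union ranges over $M=[(\sigma_1,A_1),\dots,(\sigma_d,A_d)]$ and $A_0$ such that $A_0\cup\dots\cup A_d=A$.

**Lemma 7.** The sets $W(s,\tau,A)$ are effectively semilinear.

*Proof.* By (2) it suffices to treat symbols. Choose a rule for $h$, top layers for its terms $t_j$, and a support for each symbol leaf. There are finitely many choices. Each choice determines whether the flag conditions hold, as well as the resulting type and support. A valid choice gives an inclusion

$$W(h,\tau,A)\supseteq c'+\sum_{\text{symbol leaves}}W(h',\tau',A')$$

with a constant vector $c'$. Our sets form the least solution of these inclusions. They are therefore Parikh images of context-free languages, and (F4) applies. ∎

We will show that $\operatorname{Val}_q(t)\approx\bigcup_A W(t,q,A)$.

### 4.2 The potential

Consider vectors $y=(y_0,\dots,y_n)$ of natural numbers. We call their positions *levels*, and write $\mathbf e_l$ for the unit vectors. Define

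$$g_{n+1}(y)=0,\qquad g_l(y)=(y_l+1)\,C^{g_{l+1}(y)}-1,$$

$$[y]_l=(y_0,\dots,y_{l-1},g_l(y),0,\dots,0).$$

The functions $g_l$ are monotone, $[0]_l=0$, and $g_0(m\mathbf e_0)=m$. Informally, a unit at level $l+1$ pays for copying a term of order $l$.

**Lemma 8.**

1. $g_0(x+[y]_l)\le g_0(x+y)$, with equality if $x$ vanishes at all levels $\ge l$.
2. If $l<n$, $y$ vanishes above level $l$, and $y\le(C-1)x$, then $g_0(x+y)\le g_0(x+\mathbf e_{l+1})$.

*Proof.* First, $g_l(x+y)\ge g_l(x)+g_l(y)$. This follows by downward induction on $l$ from

$$(x_l+y_l+1)C^{a+b}+1\ge(x_l+1)C^a+(y_l+1)C^b,$$

which holds because $C^{a+b}+1\ge C^a+C^b$.

For item 1,

$$\begin{aligned}
g_l(x+[y]_l)+1&=\big(x_l+(y_l+1)C^{g_{l+1}(y)}\big)\,C^{g_{l+1}(x)}\\
&\le(x_l+y_l+1)\,C^{g_{l+1}(x)+g_{l+1}(y)}\ \le\ g_l(x+y)+1.
\end{aligned}$$

Both inequalities are equalities if $x$ vanishes at levels $\ge l$. The vectors $x+[y]_l$ and $x+y$ agree below level $l$, so the comparison passes down to $g_0$.

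For item 2 we show that $g_j(x+\mathbf e_{l+1})>g_j(x+y)$ for $j=l+1,l,\dots,0$. For $j=l+1$ this holds because $g_{l+1}(x+y)=g_{l+1}(x)$. If it holds for $j+1$, where $j\le l$, then

$$g_j(x+\mathbf e_{l+1})+1\ \ge\ C(x_j+1)\,C^{g_{j+1}(x+y)}\ >\ (x_j+y_j+1)\,C^{g_{j+1}(x+y)}=g_j(x+y)+1.\qquad∎$$

Write $y\preceq y'$ if $g_0(x+y)\le g_0(x+y')$ for all $x$. This preorder is compatible with addition, and $[y]_l\preceq y$. Induction on expressions gives the following principle.

> **(E)** In an expression built from vectors by additions and brackets $[\cdot]_l$, erasing all brackets does not decrease $g_0$.

For each coordinate $i\in\{1,\dots,k\}$ and each derivation $D$ for a term of order $l$, define a vector $V_i(D)$ according to the last inference of $D$.

* For (Var), $V_i(D)=0$.
* For (App), $V_i(D)=\big[\sum_{j=0}^d V_i(D_j)\big]_l$.
* For (Sym), $V_i(D)=[b+\pi]_l$, where

$$b=c_i\mathbf e_0+\sum_{D'}V_i(D'),\qquad 
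\pi=\sum_{\substack{(x,\sigma,A)\text{ overloaded}\\ i\in A}}\mathbf e_{\operatorname{ord}(x)+1}.\tag{3}$$

In (3), $D'$ ranges over the derivations at the symbol leaves of the top layers of $E_1,\dots,E_r$, with multiplicity. Note that $\operatorname{ord}(x)+1\le n$.

The vector $V_i(D)$ vanishes above level $l$. Put $\Phi_i(D)=g_0(V_i(D))$ and $\Phi(D)=(\Phi_1(D),\dots,\Phi_k(D))$.

Fully expanded, $V_i(D)$ is an expression in exactly $w_i(D)$ unit vectors. So $V_i(D)=0$ whenever $w_i(D)=0$. By (E),

$$\Phi_i(D)\le\beta(w_i(D)),\qquad\text{where }\beta(m)=g_0(m,\dots,m)\ge m.\tag{4}$$

### 4.3 One rewriting step

Fix a rule (1) and closed arguments $\bar s$. Consider the following data:

* derivations $E_j$ of $\Gamma_j\vdash t_j:q_j$, for $1\le j\le r$;
* for each triple $\xi=(x_l,\sigma,A)$, a list $L_\xi$ of $\mu(\xi)$ derivations of $\emptyset\vdash s_l:\sigma$, all with flag $A$.

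Plug the members of the lists into the variable leaves of the top layers of the $E_j$. This changes no flags, so it gives derivations $D_j$ of $\emptyset\vdash t_j[\bar s/\bar x]:q_j$. Conversely, every tuple of such derivations arises in this way, by cutting it at the substituted occurrences of $\bar s$.

Call a sublist $L'_\xi$ of $L_\xi$ *good* if

* its length is $\min(\mu(\xi),K)$, and
* when $L_\xi$ is nonempty, for every coordinate $i$ and level $l$ the maximum of $V_i(\cdot)_l$ over $L_\xi$ is attained in $L'_\xi$.

Good sublists exist because $K=k(n+1)$. Given good sublists, apply (Sym) to the $E_j$, and then apply (App) $m$ times using the members of the sublists. This gives a derivation $D$ of $\emptyset\vdash h\bar s:q$.

**Lemma 9.** In this situation,

$$w(D)\le c+\sum_j w(D_j)\qquad\text{and}\qquad c+\sum_j\Phi(D_j)\le\Phi(D).$$

*Proof.* An overloaded triple with flag $A$ adds $\mathbf 1_A$ to $w(D)$. At least one member of its list is dropped, and that member has weight at least $\mathbf 1_A$. This proves the first inequality.

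For the second, fix $i$, and let $b$ and $\pi$ be as in (3). Let $a_\xi$ be the sum of $V_i$ over $L'_\xi$, and let $d_\xi$ be its sum over the dropped members of $L_\xi$. Put $a=\sum_\xi a_\xi$. The vectors $V_i(D_j)$ vanish above level $0$, so (E) gives

$$c_i+\sum_j\Phi_i(D_j)=g_0\Big(c_i\mathbf e_0+\sum_jV_i(D_j)\Big)\le g_0\Big(b+a+\sum_\xi d_\xi\Big).$$

Let $\xi=(x,\sigma,A)$. We have $d_\xi=0$ unless $\xi$ is overloaded and $i\in A$. In that case $d_\xi$ vanishes above level $\operatorname{ord}(x)$. It is a sum of at most $C-1$ vectors, each of which is at most $a_\xi$ by goodness. By Lemma 8(2), replacing $d_\xi$ by $\mathbf e_{\operatorname{ord}(x)+1}$ does not decrease the right-hand side. Doing this for each such $\xi$ in turn gives

$$c_i+\sum_j\Phi_i(D_j)\le g_0(b+\pi+a).$$

It remains to show that $g_0(b+\pi+a)=\Phi_i(D)$. Let $a^j$ be the part of $a$ that belongs to $x_j$. Let $l_j=\operatorname{ord}(h\,s_1\dots s_j)$, and let $y^j$ be the value of $V_i$ on the derivation for $h\,s_1\dots s_j$ inside $D$. Then

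$$y^0=[b+\pi]_{l_0},\qquad y^j=[y^{j-1}+a^j]_{l_j}.$$

The terms $s_{j+1},\dots,s_m$ have order less than $l_j$. So $a^{j+1}+\dots+a^m$ vanishes at levels $\ge l_j$. The equality case of Lemma 8(1) now gives, by induction on $j$,

$$g_0(y^j+a^{j+1}+\dots+a^m)=g_0(b+\pi+a).$$

For $j=m$ the left-hand side is $\Phi_i(D)$. ∎

### 4.4 Proof of Theorem 6

Say that a derivation $D$ of $\emptyset\vdash t:q$ *matches* a vector $v$ if $w(D)\le v\le\Phi(D)$.

*Every $v\in\operatorname{Val}_q(t)$ is matched by some derivation.* Use induction on the definition of $\operatorname{Val}$. Write $t=h\bar s$ and $v=c+\sum_jv^j$ according to a rule. Take derivations $D_j$ matching the $v^j$. Cut them as in Section 4.3, choose good sublists, and form $D$. By Lemma 9, $D$ matches $v$.

*Every derivation $D$ matches some $v\in\operatorname{Val}_q(t)$.* Use induction on $\Phi_k(D)$. Write $t=h\bar s$. The derivation consists of a (Sym) inference for $h$ and lists $L'_\xi$ of derivations for the arguments. Extend each $L'_\xi$ to a list $L_\xi$ of length $\mu(\xi)$ by repeating one of its members if necessary. Then $L'_\xi$ is a good sublist of $L_\xi$.

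Form the derivations $D_j$. Since $c_k=1$, Lemma 9 gives $\Phi_k(D_j)<\Phi_k(D)$. So each $D_j$ matches some $v^j\in\operatorname{Val}_{q_j}(t_j[\bar s/\bar x])$. By Lemma 9 again, $D$ matches $c+\sum_jv^j\in\operatorname{Val}_q(t)$.

By (4), if $D$ matches $v$, then $w(D)$ and $v$ are $\beta$-close. Hence $\operatorname{Val}_q(t)\approx\bigcup_AW(t,q,A)$, and Lemma 7 completes the proof. ∎

## 5. Reflection

A *weighted automaton* on ranked trees has finitely many states and transitions. A transition for a state $q$ and a letter $a$ specifies a vector $c\in\mathbb N^k$, a possibly empty set of children, and a state for each of those children. Let $\operatorname{Val}_q(T)$ be the set of total weights of finite runs on $T$ that start in $q$.

**Proposition 10.** Given a weighted automaton and a scheme generating $T$, one can construct a scheme generating an enrichment of $T$ in which the label of each node $p$ specifies, for every state $q$, a semilinear set coarsely equivalent to $\operatorname{Val}_q(T|_p)$.

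*Proof.* Apply (F3). Form a weighted system whose symbols are the terminals and nonterminals. A scheme rule $F\bar x\to t$ gives the rules $(q,F\bar x)\to0+(q,t)$. A transition gives a rule $(q,a\bar x)\to c+\sum_j(q_j,x_j)$, where $j$ ranges over the chosen children. If the term $t$ occurs at node $p$ while $T$ is generated, then $\operatorname{Val}_q(t)=\operatorname{Val}_q(T|_p)$.

Add the clock coordinate. Define the *profile* of a closed term $s$ by

$$\langle s\rangle=\big(\operatorname{sig}W(s,\tau,A)\big)_{\tau,A}.$$

Profiles are computable, and each sort has finitely many. By (2) and Lemma 5, $\langle s\,u\rangle$ depends only on $\langle s\rangle$ and $\langle u\rangle$.

Start with the symbols, and apply representative terms to one another until no new profile appears. This computes the set $H_\alpha$ of profiles of closed terms of each sort $\alpha$, a representative of each profile, and the application tables. By Section 4.4, the profile of a ground term $t$ yields, through its representative, a semilinear set coarsely equivalent to $\operatorname{Val}_q(t)$. We project the clock away.

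It remains to write profiles into the tree. For $\alpha=\alpha_1\to\dots\to\alpha_m\to o$, put $\operatorname{Arg}(\alpha)=H_{\alpha_1}\times\dots\times H_{\alpha_m}$, with a fixed ordering. In particular, $\operatorname{Arg}(o)$ contains only the empty tuple. Let $\alpha^*$ be the sort that takes $|\operatorname{Arg}(\alpha_j)|$ arguments of sort $\alpha_j^*$, for $j=1,\dots,m$, and returns $o$.

For each symbol or variable $z$ of sort $\alpha$ and each $\bar d\in\operatorname{Arg}(\alpha)$, introduce a copy $z^{\bar d}$ of sort $\alpha^*$. Copies of terminals keep their rank. An assignment $\eta$ of profiles to variables extends to terms by the application tables. Define

$$\operatorname{tr}^{\bar d}_\eta(z)=z^{\bar d},\qquad
\operatorname{tr}^{\bar d}_\eta(t\,u)=\operatorname{tr}^{(\eta(u),\bar d)}_\eta(t)\ \big(\operatorname{tr}^{\bar e}_\eta(u)\big)_{\bar e},$$

where $\bar e$ runs through $\operatorname{Arg}$ of the sort of $u$. Replace each rule $F\bar x\to t$ by the rules

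$$F^{\bar d}\,(x_1^{\bar e})_{\bar e}\dots(x_m^{\bar e})_{\bar e}\ \to\ \operatorname{tr}^{()}_\eta(t),\qquad\text{where }\eta(x_j)=d_j.$$

Let $\bar s$ be closed and $\eta(x_j)=\langle s_j\rangle$. Induction on $t$ shows that the translation of $t[\bar s/\bar x]$ is obtained from that of $t$ by substituting $\operatorname{tr}^{\bar e}(s_j)$ for each $x_j^{\bar e}$. Hence translation commutes with head rewriting of closed ground terms.

Where the old scheme reaches $a\,s_1\dots s_r$, the new one therefore outputs $a^{(\langle s_1\rangle,\dots,\langle s_r\rangle)}$. This label determines the profile of $a\,s_1\dots s_r$. ∎

## 6. Proof of Theorem 1

We prove a stronger statement. Theorem 1 follows from it by (F1).

**Theorem 11.** Given a scheme generating $T$ and a formula $\varphi$ of MSO+Coarse, one can compute a scheme generating an enrichment $T'$ of $T$, and an MSO formula $\varphi'$, such that $\varphi$ in $T$ and $\varphi'$ in $T'$ are satisfied by the same valuations.

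*Proof.* It suffices to eliminate one innermost subformula $\mathsf Q(\bar X).\psi(\bar X,\bar Z)$ and then repeat. Here $\psi$ is an MSO formula, $\bar X=(X_1,\dots,X_k)$, and $\bar Z$ are finite-set variables. Take $\Theta$ and $\delta$ from (F5).

For a node $p$ and finite sets $\bar Z$, let $S_\theta(p,\bar Z)$ be the set of cardinality vectors of finite sets $\bar X$ in $T|_p$ such that $(T|_p,\bar X,\bar Z|_p)$ has logical type $\theta$. Suppose that $p$ has label $a$, children $p_1,\dots,p_r$, and membership bits $z$ for $\bar Z$. Then

$$S_\theta(p,\bar Z)=\bigcup_{\substack{b\in\{0,1\}^k,\ \theta_1,\dots,\theta_r\\ \delta_{a,(b,z)}(\theta_1,\dots,\theta_r)=\theta}}\Big(b+\sum_jS_{\theta_j}(p_j,\bar Z)\Big).\tag{5}$$

*Empty parameters.* By (F2), enrich the tree so that each node $p$ records the logical type $\theta_p$ of $T|_p$ with all sets empty. Consider the weighted automaton with state set $\Theta$ that has two kinds of transitions in state $\theta$ at $p$.

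* If $\theta=\theta_p$, it may stop with weight $0$.
* It may choose $b$ and $\theta_1,\dots,\theta_r$ with $\delta_{a,(b,0)}(\theta_1,\dots,\theta_r)=\theta$, add $b$, and continue in all children with these states.

Every finite run marks finite sets $\bar X$ of the required logical type. Conversely, any such $\bar X$ is marked by the run that stops at the first subtrees disjoint from $\bar X$. So $\operatorname{Val}_\theta(T|_p)=S_\theta(p,\bar\emptyset)$. Proposition 10 gives an enrichment $T'$ whose labels specify semilinear sets coarsely equivalent to these.

*Finite parameters.* Put $\kappa(p)=(\operatorname{sig}S_\theta(p,\bar Z))_{\theta\in\Theta}$. If $T|_p$ is disjoint from $\bar Z$, then $\kappa(p)$ can be read from the label in $T'$. Only finitely many other nodes exist. At those nodes, (5) determines $\kappa(p)$ from $a$, $z$ and the values of $\kappa$ at the children.

The table of this dependence is computable. Close the finitely many tuples occurring in labels under (5), keeping one tuple of semilinear sets for each tuple of signatures.

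Thus $\kappa$ is the unique labelling, over a computable finite set, that satisfies certain MSO-definable conditions. Its value at the root $\varepsilon$ effectively determines whether $\bigcup_{\theta\in\Theta_\psi}S_\theta(\varepsilon,\bar Z)$ belongs to $\mathsf Q$. An MSO formula can therefore guess $\kappa$, verify it, and test the root. ∎

## 7. Proof of Theorem 2

A *comb* is a tree

$$\mathsf b(\mathsf s^{m_0}\mathsf 0,\ \mathsf b(\mathsf s^{m_1}\mathsf 0,\ \dots)).$$

It has an infinite *spine* of $\mathsf b$-nodes, and *teeth* of lengths $m_0,m_1,\dots$. Let $\rho$ be the sentence

$$\mathsf{BU}(X,Y).\ \text{“}X\text{ is a tooth and }Y\text{ is the set of spine nodes above it”}.$$

On combs it says that some tooth length occurs infinitely often.

Let $\mathcal K_P$ be the class of combs in which all lengths are positive multiples of $P$ and, for every $m$, some $m$ consecutive teeth all have length at least $m$. This class is closed under taking subtrees at spine nodes. It shrinks when $P$ is replaced by a multiple.

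The class $\mathcal K_P$ contains the combs generated by the following two schemes:

$$S\to F\,(\mathsf s^P\mathsf 0),\qquad F\,x\to\mathsf b\,x\,(F\,(\mathsf s^Px)),$$

and

$$S\to F\,\mathsf b\,(\mathsf s^P\mathsf 0),\qquad F\,g\,x\to\mathsf b\,(\mathsf s^P\mathsf 0)\,\big(g\,x\,(F\,(H\,g)\,(\mathsf s^Px))\big),\qquad H\,g\,x\,y\to\mathsf b\,x\,(g\,x\,y).$$

The first comb has lengths $P,2P,3P,\dots$ and violates $\rho$. The second has, for $j=1,2,\dots$, one tooth of length $P$ followed by $j$ teeth of length $jP$, so it satisfies $\rho$. It therefore suffices to prove that **every sentence of $\mathcal L_{\mathsf U}$ is constant on some $\mathcal K_P$**.

This holds for MSO sentences. Indeed, for an equivalent tree automaton, the set of states accepting $\mathsf s^m\mathsf 0$ is ultimately periodic in $m$. Acceptance of a comb depends only on the sequence of these sets.

For $S\subseteq\mathbb N^k$, let $\operatorname{unb}(S)$ be the family of sets $I$ such that, for every $m$, some $v\in S$ has $v_i\ge m$ for all $i\in I$.

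**Lemma 12.** For every MSO formula $\psi(\bar X,\bar Z)$ there is $P$ such that, for each $\theta\in\Theta$, the family $\operatorname{unb}(S_\theta(\varepsilon,\bar\emptyset))$ is the same for all combs in $\mathcal K_P$.

*Proof.* Keep $\bar Z$ empty, and call a valuation of $\bar X$ a marking. Let $r=|\Theta|$. Choose a multiple $P$ of $r!$ with the following properties.

1. All unmarked combs in $\mathcal K_P$ have the same logical type.
2. The set of logical types of markings of $\mathsf s^m\mathsf 0$ is the same for all positive multiples $m$ of $P$.

Property 1 is available by the preceding remark on MSO sentences. Property 2 is available because the set for $m+1$ is a function of the set for $m$. Repeating a segment of length at most $r$ between two equal logical types also gives:

3. A marked tooth whose length is a positive multiple of $P$ can be stretched to any larger multiple, keeping its logical type and without decreasing any $|X_i|$.

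Let $T,T'\in\mathcal K_P$. Take a finite marking of $T$ of logical type $\theta$. It lies in the first $m$ teeth and spine nodes, for some $m\ge r$. Two of the spine nodes $0,\dots,r$ have subtrees of the same logical type; let $d$ be their distance. By repeating the segment between them, we can shift everything from position $r$ onwards by any nonnegative multiple of $d$, preserving $\theta$.

The comb $T'$ has arbitrarily long runs of arbitrarily long teeth. So we can choose the shift to place teeth $r,\dots,m-1$ at positions where $T'$ has teeth at least as long. Stretch these teeth using 3. Replace all earlier teeth by those of $T'$ using 2, and replace the unmarked tail using 1.

The result is a finite marking $\bar X'$ of $T'$ of logical type $\theta$. It satisfies $|X'_i|\ge|X_i|-c$, where $c$ counts the nodes in the first $r$ teeth and spine positions of $T$. The number $c$ does not depend on the marking. This gives one inclusion, and the other follows by symmetry. ∎

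We have $\operatorname{unb}(S\cup S')=\operatorname{unb}(S)\cup\operatorname{unb}(S')$. By the pigeonhole principle,

$$\operatorname{unb}(S+S')=\{I\cup I' : I\in\operatorname{unb}(S),\ I'\in\operatorname{unb}(S')\}.$$

So, for a subformula $\mathsf U(\bar X).\psi$ with $\psi$ in MSO, the labelling $\kappa$ of Section 6 can use $\operatorname{unb}$ in place of $\operatorname{sig}$.

On $\mathcal K_P$ no enrichment is needed. At spine nodes whose subtree avoids $\bar Z$, Lemma 12 says that $\kappa$ is a fixed constant. At all other nodes it is determined by (5), because the teeth and $\bar Z$ are finite. Thus the subformula is equivalent on $\mathcal K_P$ to an MSO formula.

Repeating this, and passing to multiples of $P$, we turn any sentence of $\mathcal L_{\mathsf U}$ into an MSO sentence equivalent to it on some $\mathcal K_P$. That sentence is constant on $\mathcal K_{P'}$ for some multiple $P'$ of $P$. ∎

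## 8. Proof of Theorem 4

### 8.1 The cost of a tree

Use binary terminals $\vee$ and $\wedge$, a unary terminal $\mathsf s$, and a nullary terminal $\mathsf 0$. Two players follow a branch of a tree $T$ from the root. Eve chooses the child at $\vee$, and Adam chooses it at $\wedge$.

Let $\operatorname{cost}(T)$ be the least $N$ such that Eve can ensure that at most $N$ letters $\mathsf s$ are visited, or $\infty$ if there is no such $N$. This is the value of a fixed alternating B-automaton with one counter, no resets and a trivial parity condition. We show that finiteness of the cost is undecidable.

Interpret $o$ as $\mathbb N\cup\{\infty\}$ with its usual order, and function sorts as Scott-continuous functions. Interpret $\vee$ as minimum, $\wedge$ as maximum, $\mathsf s$ as successor, and $\mathsf 0$ and $\bot$ as zero. Interpret nonterminals by the least fixed point of the rules. Thus $F=\sup_jF^{(j)}$, where $F^{(0)}$ is constantly zero and $F^{(j+1)}$ is the right-hand side of its rule evaluated at stage $j$.

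For the start symbol $S$, the number $S^{(j)}$ is the min–max value of a finite tree $t_j$. This tree is obtained by unfolding the rules $j$ times, replacing the remaining nonterminals by constant-$\bot$ functions, and normalising. It is standard that the $t_j$ form an increasing sequence of prefixes converging to the generated tree $T$ (see [11]).

On finite trees the min–max value equals the cost. By König's lemma, if Adam can force more than $N$ letters $\mathsf s$, then he can do so within a finite prefix. Hence

$$S=\sup_j\operatorname{cost}(t_j)=\operatorname{cost}(T).\tag{6}$$

### 8.2 Guessing numbers

A *name parameter* $a$ stands for two parameters, $x_a:o$ and $f_a:o\to o$. We use the abbreviations

$$(a\le b):=f_b\,x_a,\qquad (a<b):=f_b\,(\mathsf s\,x_a),\qquad (a=b):=(a\le b)\wedge(b\le a).$$

Let $B$ be a ground term with variables among $\bar z,x_a,f_a$. We write $\exists a.B$ for $E\,\bar z\,\mathsf 0$, where $E$ is a fresh nonterminal with the rule

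$$E\,\bar z\,x_a\ \to\ x_a\wedge B[E\,\bar z/f_a].$$

The partial application $E\,\bar z$ has order 1 and may contain ground variables, so this construction is not safe.

Fix $N\in\mathbb N$. Say that a ground value *holds* if it is at most $N$. Then $\wedge$ and $\vee$ behave as conjunction and disjunction.

A *name of* $m\le N$ is a pair $(m,f)$ such that $f(j)$ holds exactly when $j\le m$. On names, the three comparisons have their intended meanings. The *standard name* of $m$ is $(m,\chi_m)$, where $\chi_m(j)=N$ for $j\le m$ and $\chi_m(j)=\infty$ otherwise.

**Lemma 13.** Fix the values of $\bar z$.

1. If $\exists a.B$ holds, then $B$ holds for some name $a$.
2. If $B$ holds for some standard name $a$, then $\exists a.B$ holds.

*Proof.* Let $f=E\,\bar z$, so that $f(j)=\max(j,B(j,f))$.

For item 1, the function $f$ is monotone, $f(0)\le N$, and $f(j)\ge j$. So there is a largest $m$ with $f(m)\le N$, and $m\le N$. Then $(m,f)$ is a name of $m$, and $B(m,f)\le N$.

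For item 2, suppose that $B(m,\chi_m)\le N$. We show by induction that $E^{(j)}\bar z\le\chi_m$. This is clear for $j=0$. For $x\le m$, monotonicity and the induction hypothesis give

$$E^{(j+1)}\,\bar z\,x\le\max(m,B(m,\chi_m))\le N=\chi_m(x).$$

For $x>m$ there is nothing to prove. Hence $f(0)\le\chi_m(0)=N$. ∎

### 8.3 Simulating a counter machine

Take a deterministic two-counter machine started with both counters zero. Halting of such machines is undecidable.

Below, $a,b,z,h,h',c_1,c_2$ are name parameters. The parameter $R$ takes two name parameters and returns $o$, so it has order 2. For each instruction $\ell$ there are nonterminals $L_\ell$ and $I_\ell$. The rules are

$$\begin{aligned}
S&\to\exists z.\ L_{\rm start}\ \mathit{Nil}\ z\,z\,z\,z,\\
\mathit{Nil}\ a\,b&\to (a<a),\\
\mathit{Add}\ R\,h\,h'\,a\,b&\to R\,a\,b\ \vee\ \big((a=h)\wedge(b=h')\big),\\
L_\ell\,R\,z\,h\,c_1c_2&\to\exists h'.\ \big((h<h')\wedge I_\ell\,(\mathit{Add}\ R\,h\,h')\,z\,h'\,c_1c_2\big).
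\end{aligned}$$

The right-hand side for $I_\ell\,R\,z\,h\,c_1c_2$ depends on the instruction.

* For "halt", it is $\mathsf 0$.
* For "increment counter 1 and go to $\ell'$", it is
$$\exists b.\ (R\,c_1b\wedge L_{\ell'}\,R\,z\,h\,b\,c_2).$$
* For "if counter 1 is zero go to $\ell'$, otherwise decrement it and go to $\ell''$", it is
$$\big((c_1=z)\wedge L_{\ell'}\,R\,z\,h\,c_1c_2\big)\ \vee\ \exists b.\ (R\,b\,c_1\wedge L_{\ell''}\,R\,z\,h\,b\,c_2).$$

Counter 2 is treated symmetrically. All parameters have order at most 2, so the scheme has order 3.

**Lemma 14.** The generated tree has finite cost if and only if the machine halts.

*Proof.* Say that arguments $(R,z,h,c_1,c_2)$ *represent* counter values $(\gamma_1,\gamma_2)$ over a chain $m_0<\dots<m_j\le N$ if

* $z,h,c_1,c_2$ are names of $m_0,m_j,m_{\gamma_1},m_{\gamma_2}$, respectively, and
* $R$ holds of two names exactly when they name $m_i$ and $m_{i+1}$ for some $i<j$.

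Suppose that the cost is $N<\infty$. By (6), $S$ holds. We claim that if the machine reaches $(\ell,\gamma_1,\gamma_2)$ after $j$ steps, then $L_\ell$ holds on arguments representing $(\gamma_1,\gamma_2)$ over some chain $m_0<\dots<m_j$.

For $j=0$, apply Lemma 13(1) to the rule for $S$. For the inductive step, the same lemma gives a name $h'$ of some $m_{j+1}>m_j$. Then $I_\ell$ holds on arguments representing the same counter values over the extended chain. Assume by symmetry that the instruction concerns counter 1.

* For an increment, the lemma gives a name $b$ for which $R\,c_1b$ holds. So $b$ names $m_{\gamma_1+1}$.
* For a test, the first disjunct forces $\gamma_1=0$. The second forces $\gamma_1>0$ and gives a name $b$ of $m_{\gamma_1-1}$.

In each case the claim follows for $j+1$. Since the chain lies in $\{0,\dots,N\}$, the machine makes at most $N$ steps.

Conversely, suppose that the machine halts after $J$ steps. Take $N=J+1$, use the chains $0<1<\dots<j$, and use only standard names. We show by downward induction on $j\le J$ that $L_\ell$ holds on such arguments representing the configuration after $j$ steps.

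Choose $h'$ to name $j+1$. For $j=J$, the term $I_\ell$ evaluates to zero. For $j<J$, choose the correct disjunct, and let $b$ name the new counter value where one is needed. Counters after $j$ steps are at most $j$, so the new value lies in the extended chain. The induction hypothesis and Lemma 13(2) complete the step. Finally $S$ holds, so the cost is at most $N$. ∎

### 8.4 The three problems

**Item 1.** Lemma 14 proves the statement for B-automata. Moreover, $\operatorname{cost}(T)\le N$ is equivalent to the following condition: every nonempty finite prefix that contains both or neither of the children of each of its $\vee$-nodes has a maximal path with at most $N$ letters $\mathsf s$. Indeed, a winning strategy for Eve gives such a path, while a winning strategy for Adam gives a prefix without one. This condition is a sentence of weak cost MSO.

For the other two items we need one observation. In our scheme, every ground argument of a nonterminal or variable is $\mathsf 0$, $x$ or $\mathsf s\,x$, for a ground variable $x$. Also, $\mathsf s$ is applied only to ground variables. So in $T$ and in all the $t_j$, the letter $\mathsf s$ occurs only in *numerals* $\mathsf s^m\mathsf 0$.

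**Item 2.** Read $\wedge$ as nondeterministic choice. A generated finite tree with more than $N$ letters $\mathsf s$ on every branch gives a strategy for Adam showing $\operatorname{cost}(T)>N$. Conversely, such a strategy reaches a numeral within bounded depth on every play, and so gives such a finite tree. The diagonal problem therefore has a positive answer exactly when $\operatorname{cost}(T)=\infty$.

**Item 3.** Let $F_1=S,F_2,\dots,F_p$ be the nonterminals, with rules $F_i\bar x\to u_i$. Take variables $y_i$ of the same sorts as the $F_i$. Consider the order-4 rules

$$Z_i\,\bar x\to\mathsf 0,\qquad \hat F_i\,\bar y\,\bar x\to u_i[\bar y/\bar F],\qquad
\mathit{Main}\ \bar y\to y_1\wedge\mathit{Main}\,(\hat F_1\bar y)\dots(\hat F_p\bar y).$$

The term $\mathit{Main}\,Z_1\dots Z_p$ generates $t_0\wedge(t_1\wedge(t_2\wedge\cdots))$, with $\mathsf 0$ in place of $\bot$.

Now replace $o$ by $o\to o$ in every sort, and add a final ground argument to both sides of every rule. Replace the four terminals by nonterminals with the rules

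$$\mathsf 0'\,e\to\mathsf r\,e,\qquad \mathsf s'\,x\,e\to\mathsf s\,(x\,e),\qquad \wedge'\,x\,y\,e\to x\,(y\,e),\qquad \vee'\,x\,y\,e\to\vee\,(x\,e)\,(y\,e),$$

where $\mathsf r$ is a new unary terminal. Apply the start term to a nullary terminal. The resulting scheme has order 5.

Under this translation, each subtree $t$ of a $t_j$ describes a finite nonempty set of words, all ending in $\mathsf r$. A numeral $\mathsf s^m\mathsf 0$ gives the word $\mathsf s^m\mathsf r$. The operation $\wedge$ concatenates. The operation $\vee$ emits its letter and chooses one of its arguments. By induction on $t$, the minimum over these words of the length of the longest $\mathsf s$-block is $\operatorname{cost}(t)$.

The branches of the new tree spell exactly the concatenations $w_0w_1w_2\cdots$, where $w_j$ is a word of $t_j$. So some branch has bounded $\mathsf s$-blocks if and only if $\sup_j\operatorname{cost}(t_j)<\infty$. By (6) and Lemma 14, this holds exactly when the machine halts. ∎

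Schemes of order 1 are safe, so Theorem 4 and [2] leave only order 2 open for B-automata.
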